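\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\RR}{\mathcal R}
\newcommand{\cc}{\mathfrak c}
\newcommand{\hh}{\mathfrak h}
\newcommand{\ov}{\overline}
\newcommand{\Wedge}{{\textstyle\bigwedge}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\HS}{HS}
\DeclareMathOperator{\tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}

\title[Stillman Bounds for Koszul Algebras]{Stillman Bounds for Koszul Quotients of Exterior Algebras}
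\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stillman's question has a negative answer over exterior algebras, even for a single quadric. We show that it has a positive answer for Koszul quotients, with optimal bounds. If $R=E/I$ is a Koszul algebra defined by $g$ quadrics in $n$ exterior variables, then $R$ is nonzero in degree $n-g$, its depth is at least $n-2g$, and its $i$th resonance variety has dimension at most $g+i$. The last statement is the exterior form of the bound on projective dimension asked for by Avramov, Conca, and Iyengar. In characteristic zero we also prove that $I$ lies in an ideal generated by $g$ linear forms and that $R$ has regularity at most $g$.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an exterior algebra on $n$ variables over a field $\K$, and let $R=E/I$, where $I$ is minimally generated by $g$ quadrics. This paper asks how much the number $g$ tells us about $R$. In general it tells us very little. Over polynomial rings, Ananyan and Hochster \cite{AH20} answered Stillman's question by bounding projective dimension and regularity in terms of the degrees of the generators alone. Over exterior algebras, McCullough \cite{McCullough19} showed that regularity is unbounded already for principal ideals generated by a quadric.

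The situation is different when $I$ is the edge ideal of a graph. The $g$ edges touch at most $2g$ vertices and are covered by at most $g$ of them, and this bounds the complexity and the regularity of $R$. Such bounds pass to G-quadratic and LG-quadratic algebras by taking initial ideals. However, McCullough and Mere \cite{MM21} found a Koszul quotient of an exterior algebra that is not LG-quadratic, so Gr\"obner bases cannot reach the whole class of Koszul algebras.

We show that the Koszul property is nevertheless enough. If $R$ is Koszul, then the following hold over any field:
\begin{enumerate}
\item $R_i\neq 0$ for $0\le i\le n-g$ (Theorem~\ref{krull}).
\item The $i$th resonance variety $\RR^i(R)$ has dimension at most $g+i$ (Theorem~\ref{resonance}).
\item $\depth_E(R)\ge n-2g$; equivalently, $\cx_E(R)\le 2g$ (Theorem~\ref{depth}).
\item The generators of $I$ can be written in $2g^2$ variables, and only finitely many Betti tables occur for each $g$ (Theorem~\ref{variables}).
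\end{enumerate}
If the characteristic is zero or larger than $g$, then we also have (Theorem~\ref{cover}):
\begin{enumerate}
\setcounter{enumi}{4}
\item Over $\ov\K$, the ideal $I$ lies in an ideal generated by $g$ linear forms.
\item $\reg_E(R)\le g$.
\end{enumerate}
Apart from (4), each bound is attained by an edge ideal, and we determine all cases of equality in (3). Statement (1) is a form of Krull's height theorem. Statement (5) gives every Koszul ideal an analogue of a small vertex cover. It does not follow from semicontinuity even when $I$ has a quadratic Gr\"obner basis.

Our main motivation is a question of Avramov, Conca, and Iyengar \cite[Question 6.5]{ACI10}. They asked whether a commutative Koszul algebra defined by $g$ quadrics has $i$th Betti number at most $\binom gi$, and in particular projective dimension at most $g$, as LG-quadratic algebras do. This was proved for $g\le 3$ \cite{BHI17}, for $g=4$ \cite{ManMas21}, and for almost complete intersections \cite{Mastroeni18}. Nonzero ideals $I$ have infinite resolutions over $E$, so projective dimension has to be replaced. By Hochster's formula and its exterior counterpart \cite[Section 4]{AAH00}, the quotient by the commutative edge ideal of a graph has projective dimension
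\[\max_i\,\bigl(\dim\RR^i(R)-i\bigr),\]
where $R$ is the quotient by the exterior edge ideal. Thus (2) is the exterior form of the bound on projective dimension. We do not settle the commutative question, nor do we obtain sharp bounds on individual Betti numbers. A second motivation is a question of Weigel \cite{Weigel15}, who asked whether Tur\'an's theorem extends from graphs to Koszul quotients of exterior algebras. Statement (1) answers this affirmatively when $g\le n/2$ (Corollary~\ref{turan}).

The proofs take place in the Lie algebra Koszul dual to $R$. Although this Lie algebra is usually infinite-dimensional, the elements of degree one that commute with a generic element generate a finite-dimensional subalgebra, which we use as one would use a Cartan subalgebra. Its weights play the role of the connected components of a graph.

Section~\ref{back} sets up notation and recalls what we need about Lie algebra homology. In Section~\ref{cent} we construct this subalgebra and deduce (1). Section~\ref{res} studies its weights and contains the proofs of (2) and (3). In Section~\ref{lin} we prove (4), (5), and (6). We close in Section~\ref{examples} with examples showing that the bounds are sharp and that the Koszul hypothesis is needed.

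\section{Background}\label{back}

From now on $\K$ is algebraically closed. The Koszul property, Hilbert functions, Betti numbers, and the number of variables needed to write an ideal are unchanged by field extension, so our numerical results hold over every field.

Let $V$ be a vector space of dimension $n$ and let $E=\Wedge(V^*)$. Fix a $g$-dimensional subspace $I_2\subseteq E_2$, let $I$ be the ideal it generates, and put $R=E/I$. We regard elements of $E_1$ as linear functions on $V$ and elements of $E_2$ as alternating forms on $V$. We write $\HS$ for Hilbert series and $S$ for the symmetric algebra $\Sym(V)$, which is the coordinate ring of $E_1$.

\subsection{Betti numbers, depth, and resonance}
The graded Betti numbers of $R$ are $\beta_{i,j}(R)=\dim_\K\tor_i^E(R,\K)_j$. The regularity $\reg_E(R)$ is the largest $s$ such that some $\beta_{i,i+s}(R)$ is nonzero. The complexity $\cx_E(R)$ is the least $c\ge0$ such that $\sum_j\beta_{i,j}(R)=O(i^{c-1})$.

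Multiplication by $\ell\in E_1$ makes $R$ into a cochain complex $(R,\ell)$. The \textit{resonance varieties} and the \textit{singular variety} of $R$ are
\[\RR^i(R)=\{\ell\in E_1\mid H^i(R,\ell)\neq0\},\qquad V_E(R)=\bigcup_i\RR^i(R).\]
A linear form outside $V_E(R)$ is \textit{regular} on $R$, and $\depth_E(R)$ is the greatest length of a regular sequence. We use the following results of Aramova, Avramov, and Herzog.

\begin{thm}[{\cite[Section 3]{AAH00}}]\label{AAH}
We have $\cx_E(R)=\dim V_E(R)=n-\depth_E(R)$. Moreover, $R$ is free over the subalgebra of $E$ generated by any regular sequence.
\end{thm}

Let $R_s^*\subseteq\Wedge^sV$ be the annihilator of $I_s$. The \textit{BGG complex} of $R$ is the complex $R^*\otimes S$ of free $S$-modules whose fiber at $\ell\in E_1$ is the dual of $(R,\ell)$. Its graded dual is the tensor product of $R$ with the Cartan resolution of $\K$ over $E$. Hence
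\begin{equation}\label{bgg}
\beta_{i,i+s}(R)=\dim_\K H_s(R^*\otimes S)_{i+s},
\end{equation}
where $R_s^*\otimes S_i$ has degree $i+s$. By Nakayama's lemma, the $S$-module $H_s(R^*\otimes S)$ is supported in $\RR^s(R)$.

\subsection{Koszul algebras and Lie algebra homology}
The algebra $R$ is \textit{Koszul} if $\K$ has a linear free resolution over $R$. Let $L=\bigoplus_{i\ge1}L_i$ be the quotient of the free Lie algebra on $V$ by the ideal generated by $R_2^*\subseteq\Wedge^2V$. Then
\[L_1=V,\qquad L_2=I_2^*,\qquad \dim_\K L_2=g,\]
and a quadric $q\in I_2$ takes the value $q(v,w)$ on $[v,w]$. The enveloping algebra $U(L)$ is the quadratic dual of $R$.

For an $L$-module $X$, the homology $H_\bullet(L;X)=\tor_\bullet^{U(L)}(\K,X)$ is computed by the Chevalley--Eilenberg complex $\Wedge^\bullet L\otimes X$. It contains $R^*\otimes X\subseteq\Wedge^\bullet V\otimes X$ as a subcomplex. When $R$ is Koszul and $X=U(L)$, both complexes are free resolutions of $\K$; see \cite{Priddy70} or \cite[Chapter 2]{PP05}. This gives the following statement, which is our only use of the Koszul property.

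\begin{thm}\label{priddy}
If $R$ is Koszul, then $R^*\otimes X\to\Wedge^\bullet L\otimes X$ is a quasi-isomorphism for every $L$-module $X$.
\end{thm}

Taking $X=S=U(L/[L,L])$ recovers the BGG complex. For $\ell\in E_1$, let $\K_\ell$ be the one-dimensional $L$-module on which $v\in V$ acts by $\ell(v)$. If $R$ is Koszul, then
\begin{equation}\label{twisted}
\RR^i(R)=\{\ell\in E_1\mid H_i(L;\K_\ell)\ne0\}.
\end{equation}

Each $u\in L$ acts on $\Wedge^\bullet L\otimes X$ by the chain map
\[\theta_u=\ad_u\otimes1+1\otimes u,\]
where $\ad_u$ is extended to $\Wedge^\bullet L$ as a derivation. By Cartan's formula, exterior multiplication by $u$ is, up to sign, a null-homotopy of $\theta_u$. Therefore
\begin{equation}\label{cartan}
\theta_u=0\quad\text{on }H_\bullet(L;X).
\end{equation}

\section{The centralizer of a generic element}\label{cent}

In this section we attach a finite-dimensional Lie algebra to $R$. As a first consequence, we obtain a lower bound on the top degree of a Koszul algebra.

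Choose $x\in V$ such that the rank $\rho$ of $\ad_x\colon V\to L_2$ is as large as possible. Put
\[C=\{y\in V\mid[x,y]=0\},\]
and let $\cc$ be the Lie subalgebra of $L$ generated by $C$. Thus $\rho\le g$ and $\dim C=n-\rho$. This notation is kept for the rest of the paper.

The first identity in the next lemma is the observation of Flanders \cite{Flanders62} on matrices of maximal rank in a linear space. The second comes from carrying the same computation to second order.

\begin{lem}\label{flanders}
For each $y\in C$ there is a linear map $T\colon V\to V$ such that, for all $v,w\in V$,
\[[y,v]=[x,Tv]\qquad\text{and}\qquad[Tv,w]-[v,Tw]\in[x,V].\]
\end{lem}

\begin{proof}
Choose a complement $V'$ of $C$ in $V$ and a projection $\pi\colon L_2\to[x,V]$. The set of $x'\in V$ for which $\pi\ad_{x'}\colon V'\to[x,V]$ is invertible is a Zariski open neighborhood of $x$. For such $x'$, let $y(x')$ be the unique element of $y+V'$ with $\pi[x',y(x')]=0$. It is a regular function of $x'$, and $y(x)=y$. On $V$, the map $\ad_{x'}$ has rank at most $\rho$ while $\pi\ad_{x'}$ has rank $\rho$, so the two maps have the same kernel. Hence $[x',y(x')]=0$.

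Let $T$ be the differential of this function at $x$, so that
\[y(x+tv)=y+t\,Tv+t^2Q(v)+\cdots.\]
The coefficients of $t$ and $t^2$ in $[x+tv,y(x+tv)]=0$ give
\[[v,y]+[x,Tv]=0\qquad\text{and}\qquad[v,Tv]+[x,Q(v)]=0.\]
The first equation is the first claim. The second shows that $[v,Tv]\in[x,V]$ for every $v$, and the second claim follows by polarization.
\end{proof}

Regard $L$ as a graded module over a polynomial ring $\K[\xi]$, with $\xi$ acting as $\ad_x$, and let
\[M=\sum_{i\ge0}\ad_x^i(V)\]
be the submodule generated by $V$. Its torsion submodule $M_{\mathrm{tors}}$ is graded and finite-dimensional. The quotient $\ov M=M/M_{\mathrm{tors}}$ is free and generated in degree one, so
\[\ov M=\K[\xi]\otimes\ov V\]
for a quotient $\ov V$ of $V$. Since $C\subseteq M_{\mathrm{tors}}$, we have $\dim\ov V\le\rho$.

\begin{prop}\label{finite}
The Lie algebra $\cc$ is finite-dimensional and nilpotent, and $[\cc,M]\subseteq M$. There is a representation $P\colon\cc\to\End(\ov V)$ such that each $u\in\cc_k$ acts on $\ov M$ as $\xi^k\otimes P_u$.
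\end{prop}

\begin{proof}
Every element of $\cc$ commutes with $x$, so $\cc$ acts on $L$ by $\K[\xi]$-linear maps. Lemma~\ref{flanders} gives $[C,V]\subseteq M$. Hence $[C,M]\subseteq M$, and so $[\cc,M]\subseteq M$. As $C\subseteq M$, it follows that $\cc\subseteq M$. Since $\cc$ is killed by $\xi$, it lies in $M_{\mathrm{tors}}$. Thus $\cc$ is finite-dimensional, and it is nilpotent because it is positively graded. Finally, every $\K[\xi]$-linear endomorphism of $\ov M$ of degree $k$ has the form $\xi^k\otimes P$ for a unique $P\in\End(\ov V)$.
\end{proof}

\begin{thm}\label{krull}
If $R$ is Koszul, then $R_i\ne0$ for $0\le i\le n-g$.
\end{thm}

\begin{proof}
Let $d=\dim\cc$, so that $d\ge n-\rho\ge n-g$. As $\cc$ is nilpotent, $H_d(\cc;\K)\ne0$. By the Poincar\'e--Birkhoff--Witt theorem, $U(L)$ is free over $U(\cc)$, whence
\[H_d\bigl(L;U(L)\otimes_{U(\cc)}\K\bigr)\cong H_d(\cc;\K)\neq0.\]
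Theorem~\ref{priddy} now forces $R_d\ne0$, and $R$ is generated in degree one.
\end{proof}

Let $d$ be the top degree of $R$. When $I$ is an edge ideal, Tur\'an's theorem applied to the complementary graph says that
\begin{equation}\label{turanineq}
\dim_\K R_2\le\Bigl(1-\frac1d\Bigr)\frac{n^2}{2}.
\end{equation}
Weigel \cite{Weigel15} asked whether \eqref{turanineq} holds whenever $R$ is Koszul.

\begin{cor}\label{turan}
If $R\ne\K$ is Koszul and $g\le n/2$, then \eqref{turanineq} holds.
\end{cor}

\begin{proof}
Since $\dim_\K R_2=\binom n2-g$, the inequality is equivalent to $d(n+2g)\ge n^2$. By Theorem~\ref{krull},
\[d(n+2g)\ge(n-g)(n+2g)=n^2+g(n-2g)\ge n^2.\qedhere\]
\end{proof}

\section{Resonance varieties and depth of Koszul algebras}\label{res}

Most of this section is devoted to the following theorem.

\begin{thm}\label{resonance}
Suppose that $R$ is Koszul.
\begin{enumerate}
\item $V_E(R)$ lies in a linear subspace of $E_1$ of dimension at most $2g$.
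\item $\RR^i(R)$ lies in a finite union of linear subspaces of $E_1$ of dimension at most $g+i$.
\end{enumerate}
\end{thm}

Here is the plan. We split $\ov V$ into at most $g$ weight spaces. If all of the weights vanish on $y\in C$, then $y$ acts locally nilpotently on $L$, and \eqref{cartan} shows that every $\ell$ with $\ell(y)\ne0$ is regular. This mechanism goes back to Dixmier's vanishing theorem for nilpotent Lie algebras \cite{Dixmier55}, and it gives (1). For (2) we show that $L$ is the vector space sum of subalgebras belonging to single weights. Only $i$ weights at a time then matter in homological degree $i$.

A finite-dimensional representation of a nilpotent Lie algebra is a direct sum of subrepresentations on each of which every element has a single eigenvalue. This holds in any characteristic \cite[Chapter II, Section 4]{Jacobson62}. After grouping summands, we obtain a decomposition
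\[\ov V=\ov V_1\oplus\cdots\oplus\ov V_m,\qquad 0\le m\le\dim\ov V\le\rho,\]
into nonzero subrepresentations, together with distinct functions $\alpha_j\colon C\to\K$ such that $\alpha_j(y)$ is the only eigenvalue of $P_y$ on $\ov V_j$. We call the $\alpha_j$ the \textit{weights}. In positive characteristic they need not be linear. For $J\subseteq\{1,\ldots,m\}$, put
\[Z_J=\{y\in C\mid\alpha_j(y)=0\text{ for all }j\in J\}.\]
This set is cut out in $C$ by the $|J|$ homogeneous polynomials $\det(P_y|_{\ov V_j})$, so it has dimension at least $n-\rho-|J|$. Hence the space $Z_J^\perp\subseteq E_1$ of linear forms vanishing on $Z_J$ satisfies
\begin{equation}\label{dimZ}
\dim Z_J^\perp\le\rho+|J|.
\end{equation}

Let $M^{(j)}\subseteq M$ be the preimage of $\K[\xi]\otimes\ov V_j$, and let $L^{(j)}$ be the Lie subalgebra of $L$ generated by $M^{(j)}$. Both are stable under $\cc$.

\begin{lem}\label{nilpotent}
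Let $u\in\cc$ be homogeneous. If $P_u$ is nilpotent on $\ov V_j$, then $\ad_u$ is locally nilpotent on $L^{(j)}$. If $P_u$ is nilpotent on $\ov V$, then $\ad_u$ is locally nilpotent on $L$.
\end{lem}

\begin{proof}
In the first case, a power of $\ad_u$ maps $M^{(j)}$ into $M_{\mathrm{tors}}$. A further power kills $M_{\mathrm{tors}}$, because $\ad_u$ raises degrees. The elements killed by some power of a derivation form a subalgebra, so the claim follows. The second case is the same with $M$ in place of $M^{(j)}$.
\end{proof}

The subalgebras $L^{(j)}$ clearly generate $L$ when $m\ge1$. The key point is that they span it.

\begin{prop}\label{sum}
If $m\ge1$, then $L=L^{(1)}+\cdots+L^{(m)}$.
\end{prop}

\begin{proof}
For $j\neq k$, the locus where $\alpha_j=\alpha_k$ is a proper subset of $C$. It is closed, being defined by the resultant of two characteristic polynomials. We may therefore choose $y\in C$ such that $\alpha_1(y),\ldots,\alpha_m(y)$ are distinct. Let $T$ be the map attached to $y$ by Lemma~\ref{flanders}, and let $V=\bigoplus_\lambda V^\lambda$ be its decomposition into generalized eigenspaces. Put $M^\lambda=\K[\xi]V^\lambda$, and let $L^\lambda$ be the Lie subalgebra generated by $M^\lambda$.

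Since $[y,v]=[x,Tv]$, the projection $V\to\ov V$ intertwines $T$ and $P_y$. So the image of each $V^\lambda$ lies in a single $\ov V_j$, and each $L^\lambda$ lies in some $L^{(j)}$. It is thus enough to prove that $L=\sum_\lambda L^\lambda$.

\medskip
Claim 1: $[M^\lambda,M^\mu]\subseteq M$ whenever $\lambda\ne\mu$.
\medskip

Consider the operators $T_1=T\otimes1$ and $T_2=1\otimes T$ on $V^\lambda\otimes V^\mu$. Their difference is invertible, its only eigenvalue being $\lambda-\mu$. By Lemma~\ref{flanders}, the bracket maps the image of $T_1-T_2$ into $[x,V]$. Hence $[V^\lambda,V^\mu]\subseteq M$.

Now define
\[\varphi\colon\K[s,t]\otimes V^\lambda\otimes V^\mu\to L,\qquad s^at^b\otimes v\otimes w\mapsto[\ad_x^av,\ad_x^bw].\]
Its image is $[M^\lambda,M^\mu]$. Because $\ad_x$ and $\ad_y$ are commuting derivations and $\ad_y=\ad_xT$ on $V$, we have
\[\ad_x\varphi(\omega)=\varphi\bigl((s+t)\omega\bigr),\qquad\ad_y\varphi(\omega)=\varphi\bigl((sT_1+tT_2)\omega\bigr).\]
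We show that $\varphi(\omega)\in M$ by induction on the degree of $\omega$ in $s$ and $t$. Degree zero was treated above. Suppose that the assertion holds in degree $k$, and let $\omega$ have degree $k$. As $M$ is stable under $\ad_x$ and $\ad_y$,
\[\varphi\bigl(s(T_1-T_2)\omega\bigr)=\ad_y\varphi(\omega)-\ad_x\varphi(T_2\omega)\in M.\]
Since $T_1-T_2$ is invertible, $\varphi(s\omega)\in M$ for all $\omega$ of degree $k$. Then also $\varphi(t\omega)=\ad_x\varphi(\omega)-\varphi(s\omega)\in M$. This proves Claim 1.

\medskip
Claim 2: $[M,L^\mu]\subseteq M+L^\mu$ for every $\mu$.
\medskip

We have $M+L^\mu=L^\mu+\sum_{\lambda\ne\mu}M^\lambda$. By Claim 1, this space is stable under bracketing with $M^\mu$. It is therefore stable under bracketing with the Lie algebra $L^\mu$ generated by $M^\mu$. This proves Claim 2.

\medskip
The space $\sum_\lambda L^\lambda$ contains $M$, and hence $V$. By Claim 2 it is stable under bracketing with $V$. Since $V$ generates $L$, this space is all of $L$.
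\end{proof}

\begin{proof}[Proof of Theorem~\ref{resonance}.]
(1) Let $Z=Z_{\{1,\ldots,m\}}$, and suppose that $\ell\notin Z^\perp$. Choose $y\in Z$ with $\ell(y)\ne0$. By Lemma~\ref{nilpotent}, the operator $\theta_y-\ell(y)$ is locally nilpotent on $\Wedge^\bullet L\otimes\K_\ell$, and hence on its homology. But by \eqref{cartan} it acts on the homology as the nonzero scalar $-\ell(y)$. So $H_\bullet(L;\K_\ell)=0$. Using \eqref{twisted} and \eqref{dimZ}, we conclude that
\begin{equation}\label{singular}
V_E(R)\subseteq Z^\perp\qquad\text{and}\qquad\dim Z^\perp\le\rho+m\le2g.
\end{equation}

(2) If $m=0$, this follows from \eqref{singular}. Assume that $m\ge1$. By \eqref{dimZ}, it suffices to show that
\[\RR^i(R)\subseteq\bigcup_{|J|\le i}Z_J^\perp.\]
Let $\ell$ lie outside this union, and let $\cc$ act on $\Wedge^iL\otimes\K_\ell$ through $\theta$. By Proposition~\ref{sum}, this module is the sum of the finitely many submodules
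\[\bigl(L^{(j_1)}\wedge\cdots\wedge L^{(j_i)}\bigr)\otimes\K_\ell.\]
Given one of them, put $J=\{j_1,\ldots,j_i\}$ and choose $y\in Z_J$ with $\ell(y)\ne0$. By Lemma~\ref{nilpotent}, $\theta_y-\ell(y)$ is locally nilpotent on this submodule, so the trivial $\cc$-module $\K$ is not a subquotient of it. That property is preserved by quotients and extensions, and hence by finite sums. Thus $\K$ is not a subquotient of $\Wedge^iL\otimes\K_\ell$. On the other hand, $H_i(L;\K_\ell)$ is a subquotient on which $\cc$ acts trivially, by \eqref{cartan}. It must be zero, and so $\ell\notin\RR^i(R)$.
\end{proof}

We can now bound the depth and the growth of each row of the Betti table.

\begin{thm}\label{depth}
Suppose that $R$ is Koszul.
\begin{enumerate}
\item For each $s$ we have $\beta_{i,i+s}(R)=O(i^{\,g+s-1})$. Consequently $\cx_E(R)\le g+\reg_E(R)$.
\item $\cx_E(R)\le2g$ and $\depth_E(R)\ge n-2g$.
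\item Equality holds in (2) if and only if $I=(a_1b_1,\ldots,a_gb_g)$ for linearly independent linear forms $a_1,b_1,\ldots,a_g,b_g$.
\end{enumerate}
\end{thm}

\begin{proof}
The module $H_s(R^*\otimes S)$ is supported in $\RR^s(R)$, so (1) follows from \eqref{bgg} and Theorem~\ref{resonance}(2). Part (2) follows from Theorems~\ref{AAH} and \ref{resonance}(1).

The algebra $\Wedge_\K\langle a,b\rangle/(ab)$ has no regular element. By the K\"unneth formula, the ideal in (3) therefore has singular variety $\mathrm{span}_\K\langle a_1,b_1,\ldots,a_g,b_g\rangle$, and its complexity is $2g$.

Conversely, suppose that $\cx_E(R)=2g$. By \eqref{singular}, we have $m=\dim\ov V=\rho=g$ and $\dim Z^\perp=2g$. Each $\ov V_j$ is then a line, so the weights are linear. They are linearly independent, since $Z$ has codimension $g$ in $C$. Moreover, $\ov V=V/C$, and $L_2=[x,V]$ maps isomorphically onto $\ov M_2$. Choose $v_j\in V$ whose image spans $\ov V_j$. The elements $w_j=[x,v_j]$ form a basis of $L_2$, and
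\[[y,v_j]=\alpha_j(y)w_j,\qquad[y,y']=0\qquad\text{for all }y,y'\in C,\]
because these equations hold in $\ov M_2$.

For $i\ne j$, write $[v_i,v_j]=\sum_kc_kw_k$. Choose $y\in C$ with $\alpha_i(y)=\alpha_j(y)=0$ and with $\alpha_k(y)=1$ for all other $k$. Then $y$ commutes with $v_i$ and $v_j$, so
\[0=[y,[v_i,v_j]]=\sum_{k\ne i,j}c_k\ad_x^2(v_k).\]
Passing to $\ov M$, we see that $c_k=0$ for $k\ne i,j$.

Let $q_1,\ldots,q_g$ be the basis of $I_2$ dual to $w_1,\ldots,w_g$, and let $b_1,\ldots,b_g\in C^\perp$ be dual to $v_1,\ldots,v_g$. We have shown that $q_k$ restricts to zero on the hyperplane $\ker b_k$. Hence $q_k=a_kb_k$ for some $a_k\in E_1$, and evaluating at $(y,v_k)$ shows that $a_k|_C=\alpha_k$. It follows that the $2g$ forms $a_k,b_k$ are linearly independent.
\end{proof}

\section{Linear forms containing a Koszul ideal and regularity}\label{lin}

A vertex cover of a graph is a set of variables generating an ideal that contains the edge ideal. The size of any vertex cover bounds the regularity of the quotient. In this section we extend both the existence of small covers and this bound to Koszul ideals.

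\begin{thm}\label{cover}
Suppose that $R$ is Koszul and that $\K$ has characteristic zero or characteristic larger than $g$. Then $I$ lies in an ideal generated by at most $g$ linear forms, and $\reg_E(R)\le g$.
\end{thm}

The linear forms will be those vanishing on $C$, so the task is to prove that $[C,C]=0$. Elements of $[C,C]$ turn out to act locally nilpotently on $L$, and we begin by excluding such elements in any characteristic. For central elements, compare the results of Blumer \cite{Blumer24} on the center of a Koszul Lie algebra.

\begin{prop}\label{heisenberg}
Suppose that $R$ is Koszul. If $u\in L_2$ and $\ad_u$ is locally nilpotent on $L$, then $u=0$.
\end{prop}

\begin{proof}
Suppose that $u\ne0$, and choose $q\in I_2$ with $q(u)=1$. Let $\hh=V\oplus\K z$ be the graded Lie algebra in which $z$ is central of degree $2$ and $[v,w]=q(v,w)z$. It is a quotient of $L$ in which $u$ maps to $z$. The algebra $A=U(\hh)$ is noetherian, and
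\[A/zA=S,\qquad\HS_A(t)=\frac1{(1-t)^n(1-t^2)}.\]
By Theorem~\ref{priddy}, $H_i=H_i(L;A)$ is the homology of the finite complex $R^*\otimes A$ of finitely generated free graded right $A$-modules. Thus each $H_i$ is a finitely generated graded $A$-module, and
\begin{equation}\label{euler}
\sum_i(-1)^i\HS_{H_i}(t)=\frac{\HS_R(-t)}{(1-t)^n(1-t^2)}.
\end{equation}

Since $z$ is central in $A$, multiplication by $z$ is a chain map of $\Wedge^\bullet L\otimes A$. The chain map $\theta_u-z=\ad_u\otimes1$ is locally nilpotent, and by \eqref{cartan} it acts on $H_i$ as $-z$. So each $H_i$ is killed by a power of $z$. It therefore has a finite filtration whose factors are finitely generated graded $S$-modules, and the left side of \eqref{euler} has no pole other than $t=1$. The right side has a pole at $t=-1$, because $\HS_R(1)=\dim_\K R>0$. This is a contradiction.
\end{proof}

Next we show that a cover bounds the regularity. The proof uses the filtration of Hochschild and Serre \cite{HS53} associated with a subalgebra.

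\begin{prop}\label{regularity}
If $R$ is Koszul and $I$ lies in an ideal generated by $c$ linear forms, then $\reg_E(R)\le c$.
\end{prop}

\begin{proof}
Let $D\subseteq V$ be the common kernel of the linear forms. Every quadric in $I$ restricts to zero on $D$, so $D$ is an abelian subalgebra of $L$. Let $F_p\subseteq\Wedge^\bullet L\otimes S$ be spanned by the elements $u_1\wedge\cdots\wedge u_k\otimes f$ in which all but at most $p$ of the $u_i$ lie in $D$. Each $F_p$ is a subcomplex, and
\[F_p/F_{p-1}\cong\Wedge^{\bullet-p}D\otimes\bigl(\Wedge^p(L/D)\otimes S\bigr)\]
is the Chevalley--Eilenberg complex of $D$ with coefficients in $\Wedge^p(L/D)\otimes S$, shifted by $p$.

Now $S$ is free over $U(D)=\Sym(D)$. Over an enveloping algebra, the tensor product of a free module with an arbitrary module is free for the diagonal action. Hence $F_p/F_{p-1}$ has homology only in degree $p$, and so $H_s(F_c)=0$ for $s>c$.

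Since $\dim V/D\le c$, we have $\Wedge^\bullet V\otimes S\subseteq F_c$. The quasi-isomorphism of Theorem~\ref{priddy} therefore factors as
\[R^*\otimes S\longrightarrow F_c\longrightarrow\Wedge^\bullet L\otimes S.\]
It follows that $H_s(R^*\otimes S)=0$ for $s>c$, and \eqref{bgg} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cover}.]
Let $y,y'\in C$ and put $u=[y,y']$. Write $\ov V$ as a direct sum of nonzero subrepresentations of $\cc$ on each of which $P_u$ has a single eigenvalue. On each summand $P_u=[P_y,P_{y'}]$ has trace zero. The summands have dimension at most $g$, so our assumption on the characteristic forces every eigenvalue to be zero. Thus $P_u$ is nilpotent. Lemma~\ref{nilpotent} and Proposition~\ref{heisenberg} now give $u=0$.

Hence every quadric in $I$ restricts to zero on $C$. Equivalently, $I\subseteq(C^\perp)$, where $\dim C^\perp=\rho\le g$. The bound on regularity follows from Proposition~\ref{regularity}.
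\end{proof}

We end this section with uniform bounds that need no assumption on the characteristic.

\begin{thm}\label{variables}
If $R$ is Koszul, then $\reg_E(R)\le2g$, and $I_2\subseteq\Wedge^2W$ for some subspace $W\subseteq E_1$ of dimension at most $2g^2$. For fixed $g$, only finitely many Betti tables occur among Koszul algebras $R$, as $n$ and $\K$ vary.
\end{thm}

\begin{proof}
By Theorem~\ref{AAH}, reducing $E$ and $R$ modulo a maximal regular sequence does not change the Betti numbers. By Theorem~\ref{depth}, this leaves at most $2g$ variables. The reduced algebra vanishes above degree $2g$, so \eqref{bgg} gives $\reg_E(R)\le2g$.

A linear function on $L_3$ pulls back along the bracket $V\otimes L_2\to L_3$ to a tensor in $E_1\otimes I_2$. Write this tensor as $\sum_{i=1}^k\ell_i\otimes q_i$ with $k$ minimal. Then $k\le g$, the $\ell_i$ are linearly independent, and the Jacobi identity says that $\sum_i\ell_iq_i=0$ in $E$. Multiplying by all of the $\ell_j$ with $j\ne i$, we get $\ell_1\cdots\ell_kq_i=0$. Hence $q_i\in(\ell_1,\ldots,\ell_k)$, and $q_i$ can be written in at most $2g$ variables.

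If $u\in L_2$ is annihilated by all quadrics $q_i$ that arise in this way, then $[V,u]=0$. So $u$ is central, and $u=0$ by Proposition~\ref{heisenberg}. These quadrics therefore span $I_2$. Choosing a basis among them, we see that $2g^2$ variables suffice.

Variables that do not occur in the generators have no effect on Betti numbers, so for the last statement we may take $n=2g^2$. The spaces $I_2$ are then the points of a Grassmannian over $\Z$. By generic freeness, every integral subscheme of this Grassmannian has a dense open subset over which the universal algebra $R$ is flat, as are the cokernels and the homology of its BGG complex. The Betti table is constant on such a subset by \eqref{bgg}. Noetherian induction completes the proof.
\end{proof}

\section{Examples}\label{examples}

The examples below test the hypotheses and the conclusions of our theorems. The last one translates them into topology.

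\begin{eg}\textbf{The linear bounds are sharp.}
Let $I=(e_1e_2,e_3e_4,\ldots,e_{2g-1}e_{2g})$, with $n\ge2g$. Then $R$ has top degree $n-g$, complexity $2g$, and regularity $g$. By Proposition~\ref{regularity}, no ideal generated by fewer than $g$ linear forms contains $I$.

Next let $1\le i\le g$, and let $I$ be the edge ideal of a disjoint union of $i$ stars having $g$ edges in total, so that $n=g+i$. For a single star, $H^1(R,\ell)\ne0$ for every $\ell$. By the K\"unneth formula, $\RR^i(R)=E_1$ for the union. Thus the bound of Theorem~\ref{resonance}(2) is attained.
\end{eg}

\begin{eg}\textbf{The Koszul hypothesis is needed.}
Let $\K$ have characteristic zero, let $n=2r$ with $r\ge2$, and let
\[I=(e_1e_2+e_3e_4+\cdots+e_{2r-1}e_{2r}).\]
Here $g=1$, and McCullough \cite{McCullough19} showed that the regularity grows with $r$. The generator involves all $2r$ variables and lies in no ideal generated by fewer than $r$ linear forms. By the hard Lefschetz property, $\dim_\K R_i=\binom{2r}i-\binom{2r}{i-2}$ for $i\le r$, and $R_i=0$ for $i>r$. Hence
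\[\HS_R(-1)=(-1)^r\left(\binom{2r}{r}-\binom{2r}{r-1}\right)\ne0.\]
No complex $(R,\ell)$ is exact, so $\cx_E(R)=2r$, and $\RR^i(R)=E_1$ for some $i\le r$. For large $r$, all six statements in the introduction fail.
\end{eg}

\begin{eg}\textbf{The number of variables has no linear bound.}
An edge ideal with $g$ generators involves at most $2g$ variables, but this is not the reason for Theorem~\ref{depth}(2). For $k\ge2$, take variables $a_i$, $b_l$, and $t_{ijl}$, with all indices between $1$ and $k$ and with $i<j$ in $t_{ijl}$. Let $I$ be generated by the monomials $a_ib_l$ and $b_lb_{l'}$ and by the quadrics
\[a_ia_j+\sum_{l=1}^kt_{ijl}b_l\qquad(i<j).\]
Use a lexicographic order in which the $a_i$ are the largest variables. The product of $\sum_lt_{ijl}b_l$ with any variable $a_{i'}$ or $b_{l'}$ lies in the ideal of the monomial generators. So Buchberger's criterion shows that the generators form a Gr\"obner basis, and $R$ is Koszul. No nonzero vector of $V$ contracts every generator to zero, so all $2k+k\binom k2$ variables are needed. Since $g=\binom{2k}2$, the optimal bound on the number of variables grows at least as fast as $g^{3/2}$ and at most as fast as $g^2$.
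\end{eg}

\begin{eg}\textbf{Spaces with Koszul cohomology.}
Let $X$ be a finite connected CW complex such that $H^\bullet(X;\Q)$ is a Koszul algebra generated in degree one, and let $G=\pi_1(X)$. Then $n=b_1(X)$, and $g$ is the dimension of the kernel of the cup product $\Wedge^2H^1\to H^2$. By a theorem of Sullivan \cite{Sullivan75}, this is the rank of $[G,G]/[G,[G,G]]$. Theorem~\ref{krull} gives $\dim X\ge b_1(X)-g$. If $b_1(X)>2g$, then Theorem~\ref{depth} shows that the Poincar\'e polynomial of $X$ is divisible by $(1+t)^{b_1(X)-2g}$, and in particular $\chi(X)=0$.
\end{eg}

\end{document}
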